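# Second opinions identify optimal dynamic regimes under unmeasured confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under unmeasured confounding, the value of a dynamic treatment regime can usually only be bounded. We study observational settings where decision makers are assigned at random and their colleagues can be asked what they would have done. With a binary treatment, three such opinions per decision on average give the same sharp bounds as measuring every confounder. This holds for any number of decisions and for regimes that use natural treatment values. Under a positivity condition that the observed law reveals, the time-varying superoptimal regime is point identified. Our main results determine the cost of this strategy. With $n$ patients and $r$ opinions per decision on average, the minimax mean squared error for the value of a covariate-based regime is asymptotic to $\{C+(C-1)/r\}/(4n)$ at every horizon, where $C/(4n)$ is the risk when all confounders are measured. A simple real-time plan attains this risk without nuisance models. We also select regimes at the regret rate available with measured confounders, and we find the worst-case width of the sharp bounds when the number of opinions is capped.

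*Keywords: Causal inference, Dynamic treatment regimes, Natural treatment values, Partial identification, Minimax estimation*

## 1 Introduction

The care of a seriously ill patient consists of a sequence of decisions, and the theory of optimal dynamic regimes describes how to learn good decision rules from data (Murphy, 2003; Robins, 2004). In observational studies, this theory usually requires that everything the physicians reacted to was recorded. The requirement is hard to defend for one decision, and harder for many.

Stensrud et al. (2024) observed that the physician's unrecorded knowledge can also be an asset. A *superoptimal* regime takes as input the natural treatment value, that is, the treatment the physician would choose if left alone. Laurendeau et al. (2025) derived bounds for such regimes with a single binary treatment, and named time-varying and non-binary treatments as open directions. Existing approaches to confounding use instrumental variables (IVs) with homogeneity restrictions (Cui and Tchetgen Tchetgen, 2021), IV bounds (Chen and Zhang, 2023; Han, 2024) or sensitivity models (Tan, 2025). For the time-varying superoptimal regime, even a conventional sequentially randomized trial is insufficient, and Laurendeau et al. (2026) proposed modified experiments.

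A superoptimal regime can only be implemented where a physician can be asked for a recommendation that need not be followed. This article concerns what the same question achieves when it is put to colleagues during an observational study.

### 1.1 Our contribution

We allow $T$ decisions, $K$ treatments and arbitrary time-varying unmeasured confounders. We assume that the person responsible for each decision is drawn at random and affects the patient only through the treatment. We do not assume monotonicity, homogeneity, smoothness or a Markov property of the measured variables. There are four results.

1. With at most $K+1$ opinions per decision on average, the sharp bounds for every regime equal those of an analyst who measures all confounders (Theorem 1). When these bounds collapse, the superoptimal regime is identified (Corollary 1).
2. No fixed cap on the number of opinions has this property. With a cap of $k$, we find the worst-case width of the sharp bounds exactly under strict overlap, and up to a factor $1+O(1/k)$ under a moment condition (Theorem 2).
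3. A *chained* plan avoids any loss of efficiency with the horizon. It has the smallest variance among real-time plans with unbiased nonnegative weights, at every law (Theorem 3). It also attains the exact asymptotic minimax risk over all plans and estimators (Theorem 4). With one opinion per decision on average, unmeasured confounding less than doubles this risk.
4. A regime can be selected at the minimax regret rate for measured confounders, with a constant that does not depend on $T$ (Theorem 5).

These results require data that are not routinely collected. They do not narrow the bounds that can be computed from an existing dataset.

### 1.2 Relation to previous work

Korn and Baumrind (1998) proposed using the stated preferences of several clinicians to compare treatments. Kolesár et al. (2025) use restrictions on disagreement between judges to tighten IV bounds, and Bernheim et al. (2021) use hypothetical evaluations to address endogenous treatment.

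Counting draws until a success gives an unbiased estimate of an inverse probability. This device goes back to Haldane (1945), and Neu and Bartók (2016) used it for importance weighting. The closest work is that of Athey et al. (2026), who replay a stochastic assignment algorithm and use inverse sampling with a fixed quota to obtain unbiased weights for causal effects. For a single decision, the weighting identity behind Theorem 1 is essentially theirs. We combine it with the extended g-formula (Richardson and Robins, 2013; Young et al., 2014).

Repeating that device over time can inflate the variance exponentially in $T$, and it leaves open what other plans or estimators could achieve. To our knowledge, Theorems 2–5 are the first results to address these questions. The case $T=1$ of Theorem 3(b) is the classical efficiency of inverse binomial sampling (Wolfowitz, 1947; DeGroot, 1959). Our proofs also use the closure of geometric laws under compounding (Harris, 1963), Chebyshev moment matching (see Wu and Yang, 2019) and logarithmic smoothing (Sakhi et al., 2024).

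## 2 Data structure, estimands and basic properties

Consider $n$ independent and identically distributed patients. At each time $t=1,\dots,T$ a patient receives one of $K\ge2$ treatments, and an outcome $Y\in[0,1]$ is recorded at the end. Overbars denote histories.

Let $H_t$ be the patient's complete history before decision $t$, with values in a standard Borel space. It contains $H_{t-1}$, the earlier treatments, the measured covariates $L_t$ and any number of unmeasured variables. We let $H_{T+1}$ consist of $H_T$, the last treatment and $Y$.

In the observational study the patient receives $A_t$, the choice of the responsible decision maker. Its conditional law $\pi_t(\cdot\mid H_t)$ is unknown. We write $B_t,A_{t1},A_{t2},\dots$ for the choices that colleagues would make in the same situation, and call them *opinions*. An opinion is recorded only if we ask for it. The symbols $P$ and $\mathbb E$ refer to this study.

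A *regime* $g$ assigns treatment $g_t(\bar l_t,\bar b_t)$ at time $t$, where $\bar b_t$ are the natural treatment values that have arisen under the regime. We write $P^g$ and $\mathbb E^g$ for the law under $g$, so that $\mathbb E(Y^g)=\mathbb E^g(Y)$. Under $P^g$, the symbol $B_t$ denotes the natural treatment value. A regime is *covariate-based* if it ignores $\bar b_t$. The *observed regime* is $g_t=b_t$.

**Definition 1 (Superoptimal regime).** A superoptimal regime $g_{\mathbf{sup}}$ maximizes $\mathbb E(Y^g)$ over all regimes.

Under both $P$ and $P^g$, define
$$G_t=g_t(\bar L_t,\bar B_t),\qquad p_t=\pi_t(G_t\mid H_t),\qquad \mathcal S=\{p_t>0\text{ for all }t\}.$$
We call $g$ *supported* if $P^g(\mathcal S)=1$. In words, some decision makers would choose each treatment that $g$ prescribes. An analyst who measured $H_t$ and knew $\pi_t$ could use the inverse probability weight
$$\Omega^g=\frac{I(\bar A_T=\bar G_T)}{\prod_t p_t},\qquad\text{with second moment}\qquad C(g)=\mathbb E\{(\Omega^g)^2\},$$
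where $0/0=0$. This analyst is our benchmark.

## 3 Identification

### 3.1 Preliminary definitions

A *plan* is a possibly randomized rule that decides, from the data recorded so far, which opinion to ask for next. It is *real-time* if opinions about decision $t$ are collected at time $t$, using only that patient's record through $A_t$. This restriction matters because unrecorded cues cannot be shown to a colleague later.

**Definition 2 (Quota plan).** At time $t$, record $B_t$. Then record $A_{t1},A_{t2},\dots$ until $r_t$ of them equal $A_t$, and let $N_t$ be the number of these opinions. The quota $r_t\ge1$ may depend on the record before time $t$. The weight of regime $g$ is
$$W^g=I(\bar A_T=\bar G_T)\prod_{t=1}^T\frac{N_t}{r_t}.$$

For covariate-based regimes we omit $B_t$. If only one regime is of interest, consultation can end as soon as $A_t\ne G_t$.

The *identified set* of $\mathbb E(Y^g)$ in a model is the set of its values over the laws in the model that generate the distribution of the recorded data. The infimum and supremum of this set are the *sharp bounds*.

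### 3.2 Assumptions and identification results

**Assumption 1 (Randomly drawn decision makers).** Given $H_t$ and all earlier opinions, $A_t,B_t,A_{t1},A_{t2},\dots$ are independent with law $\pi_t(\cdot\mid H_t)$. Under a regime, the natural treatment value has this same conditional law given the past.

**Assumption 2 (Exclusion and consistency).** Given $H_t$ and all choices and opinions through time $t$, the law of $H_{t+1}$ is $\kappa_t(\cdot\mid H_t,a)$, where $a$ is the treatment received. The law of $H_1$ and the kernels $\kappa_t$ are the same in the study and under every regime.

These assumptions are in force unless stated otherwise. Decision makers may differ arbitrarily in their skills, preferences and the cues they notice. For $C>1$, let $\mathcal M_C(g)$ be the set of laws under which $g$ is supported and $C(g)\le C$.

**Lemma 1.** *Let $X=(H_{T+1},\bar B_T)$. Given $X$, the opinions $A_{tj}$ are independent with laws $\pi_t(\cdot\mid H_t)$. For every $\varphi\ge0$,*
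$$\mathbb E\{\varphi(X)I(\bar A_T=\bar G_T)\}=\mathbb E^g\Big\{\varphi(X)\prod_tp_t\Big\}.$$

Define $\mathbf L(g)=\mathbb E^g\{YI(\mathcal S)\}$ and $\mathbf U(g)=\mathbf L(g)+1-P^g(\mathcal S)$.

**Theorem 1 (Sharp bounds).** *For every quota plan and regime,*
$$\mathbf L(g)=\mathbb E(W^gY),\qquad \mathbf U(g)=1-\mathbb E\{W^g(1-Y)\},\tag{1}$$
*and the identified set of $\mathbb E(Y^g)$ is $[\mathbf L(g),\mathbf U(g)]$. This set would not shrink if all $H_t$ and all opinions were recorded. One compatible law attains the lower bounds of all regimes at once. With a constant quota $r$, we have $\mathbb E(N_t)\le Kr$.*

The average cost does not depend on overlap. An unusual choice requires many consultations, but it occurs correspondingly rarely. The width of the bounds is $1-\mathbb E(W^g)$, so the observed law shows whether $g$ is supported.

**Corollary 1 (Superoptimal regime).** *Let $W=\prod_tN_t/r_t$. All regimes are supported if and only if $\mathbb E(W)=K^T$. In that case, under $dQ=K^{-T}W\,dP$, the vector $(\bar L_T,\bar B_T,\bar A_T,Y)$ has the law of a trial that randomizes treatment uniformly at every time and records all natural treatment values. Define*
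$$V_T=\mathbb E_Q(Y\mid\bar L_T,\bar B_T,\bar A_T),\qquad V_t=\mathbb E_Q\Big\{\max_aV_{t+1}(\bar L_{t+1},\bar B_{t+1},\bar A_t,a)\,\Big|\,\bar L_t,\bar B_t,\bar A_t\Big\}.$$
*The regime that maximizes each $V_t$ over its last argument is superoptimal.*

Thus $g_{\mathbf{sup}}$ and its value are identified although every patient in the study receives usual care.

### 3.3 A cap on the number of opinions

A quota plan with constant quota has a bounded mean cost, but no bounded maximum. Suppose instead that at most $k$ opinions can be obtained about any decision. For a model $\mathcal M'$, let $w_k(\mathcal M')$ be the supremum over $\mathcal M'$ of the width of the sharp bounds in that model, under the best plan with this cap. Put
$$\eta_j=\frac1j\tan\Big(\frac{\pi}{4j}\Big).$$

**Theorem 2 (Capped plans).** *Let $g$ be covariate-based, $T\ge1$ and $k\ge0$.*

*(a) We have $w_k\{\mathcal M_C(g)\}\le(C-1)\eta_{k+1}$. If $k+2\ge2(C-1)$, then also $w_k\{\mathcal M_C(g)\}\ge(C-1)\eta_{k+2}$. Hence, uniformly in $T$,*
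$$w_k\{\mathcal M_C(g)\}\sim\frac{\pi(C-1)}{4k^2}\qquad(k\to\infty).$$

*(b) Let $0<\alpha<\beta\le1$, and let $\mathcal M_{\alpha,\beta}$ be the model in which $\alpha\le p_t\le\beta$ for all $t$, $P^g$-almost surely. Then*
$$w_k(\mathcal M_{\alpha,\beta})=\tanh\{2T\operatorname{artanh}(\rho^{k+1})\},\qquad\rho=\frac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha}.$$

*Both upper bounds hold for the plan that stops at the first agreement or after $k$ opinions. They extend to all regimes if $B_t$ is also recorded.*

By (a), a panel of fixed size needs at least of order $n^{1/4}$ members to give root-$n$ accuracy over $\mathcal M_C(g)$. Section 6 shows that a sequential plan needs one opinion on average.

### 3.4 Second opinions in practice

Stated choices may differ from real ones. We give two results that allow for this. The first applies when everyone states a recommendation before learning who is responsible for the patient. The responsible person may then act differently.

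**Proposition 1 (Unreliable statements).** *Replace Assumption 1 by the following. Given $H_t$ and the earlier statements, the responsible person's statement $S_t$ and the statements $B_t,A_{t1},\dots$ are independent with a common law $f_t(\cdot\mid H_t)$. Given all of these, the law of $A_t$ depends only on $(H_t,S_t)$. Let $N_t$ count statements until $r_t$ agree with $S_t$, and let*
$$W^g=\prod_tI(S_t=A_t=G_t)N_t/r_t.$$
*Then the right-hand sides in (1) are valid bounds on the value of any regime $g$ that takes stated recommendations as input.*

Departures from stated recommendations therefore widen the bounds without invalidating them. The second result applies when colleagues know that their answers are hypothetical, and their answers are distorted in an unknown way.

**Proposition 2 (Distorted opinions).** *Modify Assumption 1 so that the opinions have law $f_t(\cdot\mid H_t)$, while natural treatment values retain law $\pi_t(\cdot\mid H_t)$. Suppose that $f_t(a\mid H_t)>0$ whenever $\pi_t(a\mid H_t)>0$, and that $\pi_t(\cdot\mid H_t)$ is an unknown function of $\{f_t(\cdot\mid H_t),\bar L_t,\bar A_{t-1}\}$. Then the plan with quota one identifies $\mathbf L(g)$ and $\mathbf U(g)$ for every regime.*

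## 4 Case study: A Marginal Sensitivity Model

Consider a sequential version of the Marginal Sensitivity Model (Tan, 2006), with $H_t$ as the unmeasured variable and $\Gamma>1$.

**Assumption 3.** For all $t$ and $a$, almost surely, $e_t(a)=P(A_t=a\mid\bar L_t,\bar A_{t-1})$ lies in $(0,1)$, and the odds of $\pi_t(a\mid H_t)$ are within a factor $\Gamma$ of the odds of $e_t(a)$.

**Corollary 2.** *Under Assumption 3, every regime is supported. If $B_t$ and up to $k$ further opinions are recorded at each time, stopping at the first agreement, then the sharp bounds on $\mathbb E(Y^g)$ have width at most*
$$\tanh\bigg[2T\operatorname{artanh}\bigg\{\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^{k+1}\bigg\}\bigg].$$

The cap needed for a given width thus grows only logarithmically with the horizon. For $\Gamma=\exp(1)$, $T=10$ and $k=7$, the width is below $0.042$. This is a statement about identification, and the signed weights in its proof can have large variance.

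## 5 Case study: Instrumental Variables

Let $Z_t$ be an instrument, such as the physician on duty, and let $A_t$ be a function of $(H_t,Z_t)$. Suppose that the law of $Z_t$ given the whole past depends only on $(\bar L_t,\bar A_{t-1})$, and that $Z_t$ affects the future only through $A_t$. Define each opinion as the treatment that an independent redraw of $Z_t$ would produce. Then Assumptions 1 and 2 hold. Draws are made with replacement, and a physician who is drawn twice need not be asked twice.

**Corollary 3.** *The interval $[\mathbf L(g),\mathbf U(g)]$ lies within all bounds that are valid in this IV model and are computed from the law of $(\bar L_T,\bar Z_T,\bar A_T,Y)$. In the binary point treatment setting, these include the bounds of Balke and Pearl (1997).*

**Example 1.** Let $T=1$, and let $Z$ be uniform over four physicians. The patient has independent unmeasured features $U\sim\operatorname{Bernoulli}(1/2)$ and $J$, uniform on $\{1,2,3,4\}$. Physician $z$ chooses $U$ if $z\ne J$, and $1-U$ otherwise. Let $Y^a=I(a\ne U)$. The observed regime has value $1/4$, both static regimes have value $1/2$, and the superoptimal regime reverses the physician's choice and has value $3/4$.

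Here $Z$ is independent of $(A,Y)$. The IV data are therefore compatible with physicians who always agree, and with arbitrary outcomes under the treatment not chosen. The sharp IV bounds on the value of reversing the choice are $[0,1]$. Theorem 1 identifies this value.

## 6 Estimation

### 6.1 The value of a regime

A constant quota $r$ can be inefficient over long horizons. If every $p_t=1/2$, the second moment of $W^g$ is $\{1+1/(2r)\}^TC(g)$. The following plan removes the exponential factor.

**Definition 3 (Chained plan).** Fix a regime $g$ and an integer $r\ge1$. Use the quotas $r_1=r$ and $r_t=N_{t-1}$, and stop as soon as $A_t\ne G_t$.

In words, we consult until as many colleagues agree as were consulted the previous time. The weight telescopes to $W^g=I(\bar A_T=\bar G_T)N_T/r$.

**Theorem 3 (Optimal weights).** *(a) The chained plan asks for at most $r$ opinions in expectation at each time, apart from $B_t$, and*
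$$\operatorname{Var}(W^gY)=\operatorname{Var}(\Omega^gY)+\frac1r\mathbb E\{\Omega^g(\Omega^g-1)Y^2\}.\tag{2}$$

*(b) Let $g$ be covariate-based. Consider any real-time plan that, under every law, asks for at most $r$ opinions in expectation at each time. Let $W'\ge0$ be computed from the patient's covariates, treatments and recorded opinions, and suppose that $\mathbb E(W'Y)=\mathbb E(Y^g)$ whenever $g$ is supported. Then $\operatorname{Var}(W'Y)$ is at least (2) at every law under which $g$ is supported.*

We next remove the restrictions to real-time plans and to unbiased weights. Let
$$R_n=\inf\ \sup_{\mathcal M_C(g)}\mathbb E\big[\{\hat\psi-\mathbb E(Y^g)\}^2\big].$$
The infimum is over all estimators $\hat\psi$ and all plans that, under each law in $\mathcal M_C(g)$, ask in expectation for at most $rn$ opinions about each decision time. These plans may be retrospective and may adapt to the data of all patients, including their outcomes.

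**Theorem 4 (Exact minimax risk).** *For every covariate-based regime, every horizon, every $C>1$ and every integer $r\ge1$,*
$$\lim_{n\to\infty}nR_n=\frac C4+\frac{C-1}{4r}.$$
*Under the chained plan, the estimator*
$$\hat\psi=\frac12+\frac1n\sum_{i=1}^nW_i^g\Big(Y_i-\frac12\Big)$$
*is unbiased on $\mathcal M_C(g)$ and has variance at most $\{C+(C-1)/r\}/(4n)$ for every $n$. This upper bound holds for all regimes when $B_t$ is also recorded. If $H_t$ and $\pi_t(\cdot\mid H_t)$ were observed, the limit would be $C/4$.*

The estimator is an average of independent terms with finite variance, so the central limit theorem gives Wald intervals. It needs no nuisance models, whatever the dimension of the covariates. In Example 1, $C(g_{\mathbf{sup}})=10/3$, and two opinions per patient on average give a standard error below $1.2/\sqrt n$.

### 6.2 Selecting a regime

The chained plan is tailored to one regime. To compare many regimes using one dataset, we use a constant quota. Let $\mathcal G$ contain $M$ regimes, which may use natural treatment values. For $\delta\in(0,1)$ and $\lambda>0$, put $\ell=\log(2M/\delta)$ and
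$$\hat{\mathbf L}(g)=\frac1{n\lambda}\Big\{\sum_{i=1}^n\log(1+\lambda W_i^gY_i)-\ell\Big\},\qquad\hat g\in\arg\max_{g\in\mathcal G}\hat{\mathbf L}(g).$$

**Theorem 5 (Regret).** *(a) Let $\lambda=\{\ell/(Cn)\}^{1/2}$ and use a constant quota $r\ge\min\{T,\log(1/\lambda)\}$. Under every law, with probability at least $1-\delta$,*
$$\mathbb E(Y^{\hat g})\ \ge\ \hat{\mathbf L}(\hat g)\ \ge\ \max_{g\in\mathcal G:\,C(g)\le C}\mathbf L(g)-5\sqrt{\frac{C\ell}{n}}.$$
*Here $\mathbb E(Y^{\hat g})$ is the value of the selected regime for a new patient.*

*(b) There is a universal $c>0$ with the following property. For all $T,d\ge1$ and $C\ge3$, there is a class $\mathcal G$ of $2^d$ regimes such that, for every plan asking for at most $m$ opinions in total in expectation and every selection $\tilde g\in\mathcal G$, some law in $\bigcap_{g\in\mathcal G}\mathcal M_C(g)$ gives*
$$\max_{g\in\mathcal G}\mathbb E(Y^g)-\mathbb E(Y^{\tilde g})\ \ge\ c\min\bigg\{1,\sqrt{\frac{Cd}{n}}+\sqrt{\frac{CTd}{m}}\bigg\}$$
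*with probability at least $1/7$. The term in $n$ remains if all confounders are measured.*

For supported regimes $\mathbf L(g)=\mathbb E(Y^g)$, so the rate in (a) is optimal. It requires no margin condition. The plan uses at most $1+Kr$ opinions per decision on average, and (b) shows that a vanishing number per decision cannot give this rate.

Part (a) also gives a finite-sample analogue of the conventionality criterion of Laurendeau et al. (2025). Adopt $\hat g$ only if $\hat{\mathbf L}(\hat g)$ exceeds the sample mean of $Y$ by $\{\log(1/\delta)/(2n)\}^{1/2}$, and otherwise keep the observed regime. By Hoeffding's inequality, the adopted regime is at least as good as the observed regime with probability at least $1-2\delta$.

## 7 Future directions

For regime selection, our upper and lower bounds on the number of opinions differ by a factor of order $K\min\{T,\log(Cn)\}$, and we have not closed this gap. Proposition 2 gives identification but no rate of estimation.

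Assumption 1 requires a fresh draw of the decision maker at each time. Real-time plans for settings where one physician follows a patient throughout remain to be developed. Finally, the counts $N_t$ can be large for individual patients, so the finite-sample risk of capped plans is of practical interest.

## Appendix

Appendix A proves the identification results, Appendix B treats capped plans, and Appendix C proves the results on estimation. Throughout, $q_t=\pi_t(A_t\mid H_t)$. This variable is positive almost surely and equals $p_t$ when $A_t=G_t$.

### A. Identification

#### A.1 Proof of Lemma 1

Let $\nu$ be the law of $H_1$. By Assumptions 1 and 2, the observational law of $X$ is
$$\nu(dh_1)\prod_t\pi_t(b_t\mid h_t)\,\pi_t(a_t\mid h_t)\,\kappa_t(dh_{t+1}\mid h_t,a_t).$$
The joint law with the $A_{tj}$ has one further factor $\pi_t(a_{tj}\mid h_t)$ for each $(t,j)$. No other factor involves these opinions, which proves the first claim. The law $P^g$ is obtained by replacing $\pi_t(a_t\mid h_t)$ with $I\{a_t=g_t(\bar l_t,\bar b_t)\}$. Comparing the two products proves the second claim. ∎

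The same proof applies to the process stopped at any fixed time. It also shows that $C(g)=\mathbb E^g(1/\prod_tp_t)$ for supported $g$.

#### A.2 Proofs of Theorem 1 and Corollary 3

Given $X$ and the record before time $t$, the count $N_t$ is a sum of $r_t$ independent geometric variables with success probability $q_t$. Its conditional moments satisfy
$$\mathbb E\Big(\frac{N_t}{r_t}\,\Big|\,\cdot\Big)=\frac1{q_t},\qquad\mathbb E\Big(\frac{N_t^2}{r_t^2}\,\Big|\,\cdot\Big)=\frac1{q_t^2}\Big(1+\frac{1-q_t}{r_t}\Big).\tag{3}$$
Iterating the first identity gives $\mathbb E(W^g\mid X)=\Omega^g$. By Lemma 1,
$$\mathbb E\{W^g\varphi(X)\}=\mathbb E^g\{\varphi(X)I(\mathcal S)\}.\tag{4}$$
Taking $\varphi=Y$ and $\varphi=1-Y$ proves (1). The bounds are valid because $0\le Y\le1$.

For sharpness, fix $y\in[0,1]$. The event that some received treatment had probability zero under $\pi_t(\cdot\mid H_t)$ is determined by $H_T$ and the last treatment. Change $\kappa_T$ on this event so that $Y\sim\operatorname{Bernoulli}(y)$. The event has observational probability zero, so the joint observational law of all variables is unchanged. Every regime now has value $\mathbf L(g)+y\{1-P^g(\mathcal S)\}$. Varying $y$ gives the whole interval, and $y=0$ attains all lower bounds.

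With constant quota $r$,
$$\mathbb E(N_t\mid H_t)=\sum_{a:\,\pi_t(a\mid H_t)>0}\pi_t(a\mid H_t)\frac r{\pi_t(a\mid H_t)}\le Kr.$$

In the setting of Section 5, the change to $\kappa_T$ also preserves the IV model and the joint law with the instruments. This proves Corollary 3. ∎

#### A.3 Proof of Corollary 1

We have $W=\sum_{\bar a}W^{\bar a}$, where the sum is over the $K^T$ static regimes. By (4), $\mathbb E(W)=K^T$ if and only if all static regimes are supported. For any $g$, the laws $P^g$ and $P^{\bar a}$ agree on the event $\{\bar G_T=\bar a\}$. Support of all static regimes therefore implies support of $g$.

In this case (4) shows that the $Q$-law of $X$ is $K^{-T}\sum_{\bar a}P^{\bar a}$, which is the law of the stated trial. In that trial each treatment is independent of the past. Hence $\mathbb E^g(Y)=\mathbb E^g(V_T)$, and
$$\mathbb E^g(V_{t+1})\le\mathbb E^g(\max_aV_{t+1})=\mathbb E^g(V_t),\qquad\mathbb E^g(V_1)\le\mathbb E_Q(\max_aV_1).$$
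All inequalities are equalities for the regime that maximizes each $V_t$. ∎

#### A.4 Proofs of Propositions 1 and 2

For Proposition 1, add $\bar S_T$ to $X$. The conditional mean of $N_t/r_t$ is now $1/f_t(S_t\mid H_t)$. Define $c_t(a)=P(A_t=a\mid S_t=a,H_t)$ when $f_t(a\mid H_t)>0$, and $c_t(a)=0$ otherwise. Then $P(S_t=A_t=a\mid H_t)=f_t(a\mid H_t)c_t(a)$. The factorization in A.1 gives
$$\mathbb E\{W^g\varphi(Y)\}=\mathbb E^g\Big\{\varphi(Y)\prod_tc_t(G_t)\Big\}\le\mathbb E^g\{\varphi(Y)\}$$
for $\varphi\ge0$. Apply this to $Y$ and to $1-Y$. ∎

For Proposition 2, write $F_t=f_t(\cdot\mid H_t)$. At time $t$ we record a list of dissenting answers followed by one agreement. Given $H_{T+1}$, specified lists containing $n_{tb}$ copies of each $b\ne A_t$ have probability
$$\prod_tF_t(A_t)\prod_{b\ne A_t}F_t(b)^{n_{tb}}.$$
Fix $\bar a$ and an event $E$ determined by $(\bar L_T,Y)$, and consider the finite measure
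$$D\mapsto\mathbb E\Big\{I(\bar A_T=\bar a)\,I(E)\,I(\bar F_T\in D)\prod_tF_t(a_t)\Big\}.$$
The recorded law determines all its mixed moments in the coordinates $F_t(b)$, $b\ne a_t$. These coordinates are bounded and determine $\bar F_T$, so the measure is determined. Since $\prod_tF_t(A_t)>0$ almost surely, dividing by this product identifies the law of $(\bar F_T,\bar L_T,\bar A_T,Y)$.

By assumption, $\pi_t(a\mid H_t)=P(A_t=a\mid F_t,\bar L_t,\bar A_{t-1})$, which is an identified function of these variables. The factorization in A.1 gives
$$\mathbf L(g)=\mathbb E\bigg[Y\sum_{\bar b}\prod_t\frac{\pi_t(b_t\mid H_t)\,I\{g_t(\bar L_t,\bar b_t)=A_t\}}{\pi_t(A_t\mid H_t)}\bigg].$$
Replacing $Y$ with $1-Y$ gives $1-\mathbf U(g)$. ∎

### B. Capped plans

We write $\mathsf T_j$ for the Chebyshev polynomial of degree $j$, and $\psi=\mathbb E(Y^g)$.

#### B.1 Upper bounds in Theorem 2

A polynomial $u$ of degree at most $k+1$ with $u(0)=0$ can be written as $u(p)=p\sum_{j=0}^kc_j(1-p)^j$. Let $D_{tj}$ indicate that the first $j$ opinions all differ from $A_t$, with $D_{t0}=1$. The capped plan records $D_{t0},\dots,D_{tk}$, and $\mathbb E(D_{tj}\mid X)=(1-q_t)^j$. For bounded $\varphi$, Lemma 1 gives
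$$\mathbb E\Big\{\varphi(Y)I(\bar A_T=\bar G_T)\prod_t\sum_jc_jD_{tj}\Big\}=\mathbb E^g\Big\{\varphi(Y)\prod_tu(p_t)\Big\}.\tag{5}$$
The right-hand side is therefore identified.

*Part (a).* For $j\ge1$, let $x_0=\cos\{\pi/(2j)\}$ and
$$v_j(p)=-\eta_j\mathsf T_j\{x_0-(1+x_0)p\}.$$
Then $v_j(0)=0$ and $|v_j|\le\eta_j$ on $[0,1]$. Since $\mathsf T_j'(x_0)=j/\sin\{\pi/(2j)\}$, we also have $v_j'(0)=\eta_jj\cot\{\pi/(4j)\}=1$.

Take $u(p)=1-(1-p)v_{k+1}(p)/p$ and $\eta=\eta_{k+1}\le1$. This polynomial has degree $k+1$, vanishes at zero, and satisfies $|1-u(p)|\le\eta(1/p-1)$. Expanding the products gives
$$\Big|1-\prod_tu(p_t)\Big|\le\prod_t\Big\{1+\eta\Big(\frac1{p_t}-1\Big)\Big\}-1\le\eta\Big(\prod_t\frac1{p_t}-1\Big).$$
Under every law in $\mathcal M_C(g)$, the identified number $1/2+\mathbb E^g\{(Y-1/2)\prod_tu(p_t)\}$ is thus within $\eta(C-1)/2$ of $\psi$.

*Part (b).* Define
$$\chi(p)=\mathsf T_{k+1}\Big(\frac{\beta+\alpha-2p}{\beta-\alpha}\Big),\qquad\varepsilon=\frac1{\chi(0)}=\frac{2\rho^{k+1}}{1+\rho^{2k+2}},\qquad\Lambda=\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^T.$$
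The polynomial $u=1-\varepsilon\chi$ vanishes at zero and maps $[\alpha,\beta]$ into $[1-\varepsilon,1+\varepsilon]$. Let $m_1$ and $m_0$ be the values of (5) for $\varphi=Y$ and $\varphi=1-Y$. Then $(1-\varepsilon)^T\psi\le m_1\le(1+\varepsilon)^T\psi$, and likewise for $m_0$ and $1-\psi$. Hence
$$\frac{m_1}{m_1+\Lambda m_0}\le\psi\le\frac{\Lambda m_1}{\Lambda m_1+m_0}.$$
Because $m_0^2+m_1^2\ge2m_0m_1$, the length of this interval is
$$\frac{(\Lambda^2-1)m_0m_1}{\Lambda(m_0^2+m_1^2)+(\Lambda^2+1)m_0m_1}\le\frac{\Lambda-1}{\Lambda+1}=\tanh\{2T\operatorname{artanh}(\rho^{k+1})\}.\qquad∎$$

#### B.2 Lower bounds in Theorem 2

Take the measured covariates to be constant. At each time, label the treatment prescribed by $g$ as $1$, and let decision makers choose between it and one other treatment.

For nodes $0<z_1<\dots<z_{k+2}\le1$, put $\omega_i=\prod_{j\ne i}z_j/(z_j-z_i)$. This number has sign $(-1)^{i-1}$. Lagrange interpolation gives
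$$f(0)=\sum_i\omega_if(z_i)\qquad\text{whenever }\deg f\le k+1.\tag{6}$$
Let $\nu_+$ put mass $|\omega_i|$ at $z_i$ for odd $i$, and let $\nu_-$ do so for even $i$. By (6), the total mass of $\nu_+$ exceeds that of $\nu_-$ by one, and
$$\int p^{1+j}(1-p)^{k-j}\,d\nu_+=\int p^{1+j}(1-p)^{k-j}\,d\nu_-,\qquad0\le j\le k.\tag{7}$$

In both parts, we specify a distribution for an unmeasured baseline label $S$ and the propensities $(p_1,\dots,p_T)$. We then compare two laws. Under $P_+$, the outcome is the indicator that all treatments equal $1$ and $S=+$. Under $P_-$, it is the indicator that all treatments equal $1$ and $S=-$.

The two laws give the same distribution of treatments and opinions. In both constructions, (7) shows that they also give the same probability to $Y=1$ jointly with any array of $k$ opinions per time. No capped plan can distinguish them. Their values differ by $P(S=+)-P(S=-)$.

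*Part (b).* Let the nodes be the $k+2$ points of $[\alpha,\beta]$ at which $\chi(z_i)=(-1)^{i-1}$. Applying (6) to $\chi$ gives $\sum_i|\omega_i|=1/\varepsilon$, so $\nu_\pm$ has mass $(1/\varepsilon\pm1)/2$. Give $(S,p_1,\dots,p_T)$ the distribution proportional to $\nu_S(dp_1)\cdots\nu_S(dp_T)$. Then $P(S=+)/P(S=-)=\Lambda$, and the values differ by $(\Lambda-1)/(\Lambda+1)$.

*Part (a).* Put $j=k+2$, with $x_0$ as in B.1. For $1\le i\le j$, let $x_i=\cos(i\pi/j)$ and $z_i=(x_0-x_i)/(1+x_0)$. Then $v_j(z_i)=(-1)^{i-1}\eta_j$. Applying (6) to $v_j(p)/p$ gives
$$\eta_j\sum_i|\omega_i|/z_i=1.\tag{8}$$

We also need $|\omega_i|\le2$. The points $x_1,\dots,x_j$ are the zeros of $\zeta(x)=(1+x)\mathsf T_j'(x)$, so $\omega_i=\zeta(x_0)/\{\zeta'(x_i)(x_0-x_i)\}$. Here $\zeta(x_0)=j\cot\{\pi/(4j)\}\le4j^2/\pi$. The Chebyshev differential equation gives $|\zeta'(x_i)|=j^2/(1-x_i)$ for $i<j$, and $|\zeta'(-1)|=j^2$. Using $x_1=2x_0^2-1$ and $x_0>1/2$, we obtain
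$$|\omega_i|\le\frac4\pi\cdot\frac{1-x_i}{x_0-x_i}\le\frac4\pi\cdot\frac{1-x_1}{x_0-x_1}=\frac4\pi\cdot\frac{2(1+x_0)}{1+2x_0}<2.$$

Now set $p_t=1$ for $t>1$. With probability $(C-1)\eta_j|\omega_i|$, let $p_1=z_i$ and let $S$ be the sign of $\omega_i$. Since $\eta_j\le j^{-2}$, these probabilities sum to at most $2(C-1)/j\le1$. With the remaining probability, let $p_1=1$ and $S=0$. By (8), $C(g)=\mathbb E(1/p_1)\le C$. The two values differ by $(C-1)\eta_j$. ∎

#### B.3 Proof of Corollary 2

If $p_1,\dots,p_{t-1}$ are positive under $P^g$, Lemma 1 shows that the $P^g$-law of $H_t$ is absolutely continuous with respect to its observational law. Assumption 3 then holds under $P^g$ at time $t$, and $p_t>0$. By induction, $g$ is supported.

Write $e=e_t(G_t)$ and $\alpha_t=e/\{e+\Gamma(1-e)\}$. Assumption 3 gives
$$\alpha_t\le p_t\le\frac{\Gamma e}{\Gamma e+1-e}\le\Gamma^2\alpha_t.$$
Repeat the upper bound for part (b), using at time $t$ the polynomial for the interval $[\alpha_t,\Gamma^2\alpha_t]$. That argument did not use $\beta\le1$, and now $\rho=(\Gamma-1)/(\Gamma+1)$ at every time. The coefficients are identified functions of measured variables. They need not be bounded, so on the left of (5) we first take the conditional expectation given $(\bar L_T,\bar B_T,\bar A_T,Y)$. The result is the conditional expectation of $\Omega^g$ times a bounded variable, and is therefore integrable. ∎

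### C. Estimation

#### C.1 Proof of Theorem 3(a)

The generating function $\phi_q(z)=qz/\{1-(1-q)z\}$ of a geometric variable satisfies $1/\phi_q(z)-1=(1/z-1)/q$. Hence $\phi_q\circ\phi_{q'}=\phi_{qq'}$.

Let $P_t=\prod_{s\le t}p_s$, with $P_0=1$. Given $X$, on the event $\bar A_t=\bar G_t$, the count $N_t$ has generating function
$$(\phi_{p_1}\circ\dots\circ\phi_{p_t})^r=\phi_{P_t}^r.$$
It therefore has mean $r/P_t$ and variance $r(1-P_t)/P_t^2$. By Lemma 1, the expected number of opinions at time $t$ is $r\,\mathbb E\{I(\bar A_t=\bar G_t)/P_t\}\le r$. Taking $t=T$ gives
$$\mathbb E(W^g\mid X)=\Omega^g,\qquad\operatorname{Var}(W^g\mid X)=\Omega^g(\Omega^g-1)/r.\tag{9}$$
The law of total variance gives (2). ∎

#### C.2 Proof of Theorem 3(b)

First consider a law under which the covariates and the distributions $\pi_t$ are nonrandom, all $p_t>0$, and $Y=I(\bar A_T=\bar G_T)$. Let $\mathbb E_*$ denote expectation given $\bar A_T=\bar G_T$. Unbiasedness gives $\mathbb E_*(W')=1/P_T$.

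Let $n_t$ be the expected number of opinions at time $t$ under $\mathbb E_*$. Because the plan is real-time, $n_t$ is also the expected number given $\bar A_t=\bar G_t$. The budget therefore implies $n_t\le r/P_t$. We claim that
$$\operatorname{Var}_*(W')\ge\frac{1-P_T}{rP_T^2}.\tag{10}$$
We may assume that $P_T<1$ and that the variance is finite.

For $0<h\le1/2$, replace $p_t$ with $p_t+h(1-p_t)P_t$, and multiply the probabilities of the other treatments by $1-hP_t$. Each opinion at time $t$ contributes a factor $1+h\xi$ to the likelihood ratio. Here $\xi=(1-p_t)P_{t-1}$ for an agreement, and $\xi=-P_t$ for a dissent. Thus $|\xi|\le1$, and $\xi$ has mean zero and variance $(1-p_t)P_{t-1}P_t$.

Let $N$ be the total number of opinions and $\Xi$ the sum of their values of $\xi$. Since $\mathbb E_*N<\infty$, orthogonality of martingale differences gives $\mathbb E_*\Xi=0$ and
$$\mathbb E_*\Xi^2=\sum_tn_t(1-p_t)P_{t-1}P_t\le r\sum_t(P_{t-1}-P_t)=r(1-P_T).\tag{11}$$

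The plan stops almost surely under both laws. Let $\mathcal R_h$ be the likelihood ratio of the stopped record. Then $\log\mathcal R_h\ge h\Xi-h^2N$, and consequently
$$\mathcal R_h\ge1+h\Xi\,I(N\le h^{-2})-\min(1,h^2N).$$
Multiply by $W'\ge0$ and take expectations. Unbiasedness under the perturbed law gives
$$\frac1h\bigg[\prod_t\frac1{p_t+h(1-p_t)P_t}-\frac1{P_T}\bigg]\ge\mathbb E_*\{W'\Xi\,I(N\le h^{-2})\}-\mathbb E_*\Big\{W'\frac{\min(1,h^2N)}h\Big\}.$$
As $h\downarrow0$, the left side tends to $-(1-P_T)/P_T$. The last integrand tends to zero and is bounded by $W'\sqrt N$, which is integrable. Hence $\mathbb E_*(W'\Xi)\le-(1-P_T)/P_T$. The Cauchy–Schwarz inequality and (11) now give (10).

For a general law, condition on $H_{T+1}$. On the event $\bar A_T=\bar G_T$, Lemma 1 shows that the opinions have the distribution just considered. Thus
$$\mathbb E\{(W'Y)^2\}\ge\mathbb E\big[Y^2\{(\Omega^g)^2+\Omega^g(\Omega^g-1)/r\}\big]=\mathbb E\{(W^gY)^2\}.$$
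The two weighted outcomes have the same mean, which completes the proof. ∎

#### C.3 Proof of Theorem 4

Unbiasedness follows from (4). By (9), $\mathbb E\{(W^g)^2\}=C(g)+\{C(g)-1\}/r$. Since $|Y-1/2|\le1/2$, the upper bound follows.

For the lower bound we use the van Trees inequality (Gill and Levit, 1995) with prior density $h^{-1}\cos^2\{\pi\theta/(2h)\}$. Suppose a model on $[-h,h]$ has a density that is continuously differentiable in $\theta$, a score with mean zero, and Fisher information at most $\mathcal I$. The inequality states that every estimator of $\theta$ has maximal mean squared error at least $(\mathcal I+\pi^2/h^2)^{-1}$.

*The submodel.* As in B.2, take constant covariates and label the prescribed treatments as $1$. Everyone chooses $1$ after the first time. Fix $b\in[0,1]$ and a small $\gamma>0$, and put $p=1/\{C(1-\gamma^2)\}$. Let $U$ be unmeasured and uniform on $\{-1,1\}$, and set
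$$p_1=p(1+\gamma U),\qquad P(Y=1\mid U,A_1=1)=\frac12+\theta\Big(1-\frac{bU}\gamma\Big).$$
The outcome is binary, and it is zero if $A_1\ne1$. For $|\theta|\le h$ with $h$ small, these are valid laws with $C(g)=C$ and $\mathbb E(Y^g)=1/2+\theta$.

*Regularity.* Give the analyst all treatments and outcomes first, and then the opinions one at a time. Put $s_i=2Y_i-1$. The probabilities with which the plan selects opinions cancel from the likelihood ratio relative to $\theta=0$. This ratio is
$$\prod_{i\text{ treated}}\{1+2s_i\theta(1-b\hat u_i/\gamma)\},$$
where $\hat u_i\in[-1,1]$ is the posterior mean of $U_i$ at $\theta=0$. For fixed $n$, it is a polynomial in $\theta$ with bounded coefficients, and it is bounded away from zero for small $h$. The regularity conditions therefore hold. Successive conditional scores are orthogonal, so their expected informations add.

*Information in treatments and outcomes.* A patient is treated with probability $p$, and a treated patient has $Y=1$ with probability $1/2+\theta(1-b)$. The information per patient is $4p(1-b)^2+O(h)$. Here and below, the remainder is uniform in $n$ and in the plan, for fixed $\gamma$.

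*Information in an opinion.* Opinions about later times or about untreated patients have conditional laws free of $\theta$. For a treated patient, the next opinion about the first decision equals $1$ with conditional probability $p\{1+\gamma\tanh(o/2)\}$, where $o$ is the current posterior log odds of $U=1$. Up to a term free of $\theta$,
$$o=\log\frac{1+2s\theta(1-b/\gamma)}{1+2s\theta(1+b/\gamma)}.$$
Thus $|\partial o/\partial\theta|=4b/\gamma+O(h)$. Since $|\tanh'|\le1$, the conditional probability has derivative at most $2pb+O(h)$ in absolute value. The conditional variance of the opinion is at least
$$\sigma_\gamma^2=\min_\pm\,p(1\pm\gamma)\{1-p(1\pm\gamma)\}.$$
Each opinion therefore carries information at most $4p^2b^2/\sigma_\gamma^2+O(h)$.

*Conclusion.* At most $rn$ opinions about the first decision are obtained in expectation, so we may take
$$\mathcal I=n\{4p(1-b)^2+4rp^2b^2/\sigma_\gamma^2+O(h)\}.$$
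Let $n\to\infty$, then $h\to0$, and then $\gamma\to0$. This gives
$$\liminf_nnR_n\ge\bigg\{\frac{4(1-b)^2}C+\frac{4rb^2}{C-1}\bigg\}^{-1}.$$
The maximum of the right side over $b\in[0,1]$ is $C/4+(C-1)/(4r)$.

If $H_t$ and $\pi_t(\cdot\mid H_t)$ are observed, replacing $W^g$ with $\Omega^g$ gives risk at most $C/(4n)$. The submodel with $b=0$ has information $4p+O(h)$ per patient even when $U$ is observed. It gives the matching lower bound. ∎

#### C.4 Proof of Theorem 5(a)

Fix $g$ and write $D=W^gY$, so that $\mathbb E(D)=\mathbf L(g)$. Since $\mathbb E\prod_i(1+\lambda D_i)\le\exp\{n\lambda\mathbf L(g)\}$, Markov's inequality gives $\hat{\mathbf L}(g)\le\mathbf L(g)$ except with probability $e^{-\ell}$.

On the event $\bar A_T=\bar G_T$, equation (3) and the inequality $1-p\le\min\{1,\log(1/p)\}$ give
$$\mathbb E\{(W^g)^2\mid X\}\le(\Omega^g)^2\exp\{\min(T,\log\Omega^g)/r\}.$$
If $\Omega^g\le1/\lambda$, this is at most $e(\Omega^g)^2$ by the choice of $r$. If $\Omega^g>1/\lambda$, then $\mathbb E(W^g/\lambda\mid X)\le(\Omega^g)^2$. Because $D^2/(1+\lambda D)\le\min\{(W^g)^2,W^g/\lambda\}$, it follows that
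$$\mathbb E\Big(\frac1{1+\lambda D}\Big)=1-\lambda\mathbf L(g)+\lambda^2\mathbb E\Big(\frac{D^2}{1+\lambda D}\Big)\le\exp\{-\lambda\mathbf L(g)+e\lambda^2C(g)\}.$$
A second application of Markov's inequality gives
$$\hat{\mathbf L}(g)\ge\mathbf L(g)-e\lambda C(g)-\frac{2\ell}{n\lambda},$$
except with probability $e^{-\ell}$. Take a union bound over the $2M$ events, substitute the value of $\lambda$, and use $e+2<5$. ∎

#### C.5 Proof of Theorem 5(b)

*The laws.* Let treatment be binary. Let $L_1$ be uniform on $d$ strata, and let $\mathcal G$ consist of the regimes that choose either always-treat or never-treat in each stratum. Put $\varepsilon=1/(C-1)\le1/2$.

An unmeasured variable $\tau$, independent of $L_1$, equals $0$ with probability $1/2$ and is otherwise uniform on $\{1,\dots,T\}$. While all earlier treatments equal $1$, treatment $1$ is chosen with probability $\varepsilon^{I(\tau=1)}/2$ at the first time and $\varepsilon^{I(\tau=t)}$ at later times $t$. After a treatment $0$, everyone chooses $0$. Always-treat has $C(g)=1+1/\varepsilon=C$, and never-treat has $C(g)\le2$. Hence every $g\in\mathcal G$ is supported and has $C(g)\le C$.

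Fix $\Delta\in(0,1/2]$ and $\sigma\in\{-1,1\}^d$. The outcome is binary. If all treatments equal $1$ in stratum $l$, then $Y=1$ with probability $(1+\sigma_l\Delta)/2$ when $\tau>0$, and with probability $(1-\sigma_l\varepsilon\Delta)/2$ when $\tau=0$. After any other treatment sequence, $Y=1$ with probability $1/2$. In stratum $l$, the value of always-treat exceeds that of never-treat by $\sigma_l\Delta(1-\varepsilon)/4$.

Put $s=\sigma_l(2y-1)$. Given the stratum, the joint probability of being always treated, having $Y=y$ and having a given $\tau$ is
$$\frac{1-s\varepsilon\Delta}8\quad(\tau=0),\qquad\frac{\varepsilon(1+s\Delta)}{8T}\quad(\tau=1,\dots,T).\tag{12}$$
These terms sum to $(1+\varepsilon)/8$. The law of $(L_1,\bar A_T,Y)$ therefore does not depend on $\sigma$.

*The information in a question.* When the analyst first asks about a given patient and time $t$, reveal whether $\tau=t$. The analyst can then simulate all opinions about that decision, so this can only help. The expected number of revelations is at most $Tn_*$, where $n_*=\min(n,m/T)$. Measuring $\tau$ for everyone corresponds to making all $nT$ revelations.

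A revelation has a conditional law depending on $\sigma_l$ only for an always-treated patient in stratum $l$ whose earlier revelations were all negative. By (12), after $j$ negative revelations the odds of a positive one are
$$\frac{\varepsilon(1+s\Delta)/T}{1-s\varepsilon\Delta+a\varepsilon(1+s\Delta)},\qquad a=\frac{T-j-1}T\in[0,1).$$
These odds are at most $2\varepsilon/T$. Changing the sign of $s$ changes the numerator and the denominator each by a factor of at most $(1+\Delta)/(1-\Delta)$. It therefore changes the log odds by at most $5\Delta$.

The Kullback–Leibler divergence between two Bernoulli laws is at most half the squared difference of their log odds, multiplied by the larger odds. Each revelation thus contributes at most $25\varepsilon\Delta^2/T$. Let $\sigma^l$ be $\sigma$ with its $l$th sign reversed. The chain rule gives
$$\sum_{l=1}^d\operatorname{KL}(P_\sigma\,\|\,P_{\sigma^l})\le25\varepsilon\Delta^2n_*.$$

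*Conclusion.* We apply Assouad's argument (Tsybakov, 2009). Choose $\Delta=\min[1/2,\{d/(50\varepsilon n_*)\}^{1/2}]$. The average of the divergences over $l$ and $\sigma$ is at most $1/2$. By the inequalities of Pinsker and Jensen, so is the average total variation distance.

The probabilities of a wrong choice in stratum $l$ under $\sigma$ and under $\sigma^l$ sum to at least one minus their total variation distance. For some $\sigma$, the fraction $F$ of strata with a wrong choice therefore has mean at least $1/4$. Since $F\le1$, we have $P_\sigma(F\ge1/8)\ge1/7$. On this event the regret is $F\Delta(1-\varepsilon)/4\ge\Delta/64$. Finally, $1/\varepsilon\ge2C/3$, which gives the stated bound. ∎

## References

Athey, S., Imbens, G. and Ji, Z. (2026). Estimating causal effects from data generated by stochastic algorithms. arXiv:2607.05792.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *J. Amer. Statist. Assoc.* 92.

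Bernheim, B. D., Björkegren, D., Naecker, J. and Pollmann, M. (2021). Causal inference from hypothetical evaluations. NBER working paper.

Chen, S. and Zhang, B. (2023). Estimating and improving dynamic treatment regimes with a time-varying instrumental variable. *J. R. Stat. Soc. B* 85.

Cui, Y. and Tchetgen Tchetgen, E. (2021). A semiparametric instrumental variable approach to optimal treatment regimes under endogeneity. *J. Amer. Statist. Assoc.* 116.

DeGroot, M. H. (1959). Unbiased sequential estimation for binomial populations. *Ann. Math. Statist.* 30.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.

Haldane, J. B. S. (1945). On a method of estimating frequencies. *Biometrika* 33.

Han, S. (2024). Optimal dynamic treatment regimes and partial welfare ordering. *J. Amer. Statist. Assoc.* 119.

Harris, T. E. (1963). *The Theory of Branching Processes*. Springer.

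Kolesár, M., Montiel Olea, J. L. and Roth, J. (2025). Evaluating counterfactual policies using instruments. arXiv:2512.24096.

Korn, E. L. and Baumrind, S. (1998). Clinician preferences and the estimation of causal treatment differences. *Statist. Sci.* 13.

Laurendeau, J. D., Sarvet, A. L. and Stensrud, M. J. (2025). Improved bounds and inference on optimal regimes. *J. Amer. Statist. Assoc.* arXiv:2404.11510.

Laurendeau, J. D., Sarvet, L. and Stensrud, M. J. (2026). Optimal sequential decision-making with initiation regimes. arXiv:2609.29844.

Murphy, S. A. (2003). Optimal dynamic treatment regimes. *J. R. Stat. Soc. B* 65.

Neu, G. and Bartók, G. (2016). Importance weighting without importance weights: an efficient algorithm for combinatorial semi-bandits. *J. Mach. Learn. Res.* 17.

Richardson, T. S. and Robins, J. M. (2013). Single world intervention graphs (SWIGs). Working Paper 128, Center for Statistics and the Social Sciences, University of Washington.

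Robins, J. M. (2004). Optimal structural nested models for optimal sequential decisions. In *Proceedings of the Second Seattle Symposium in Biostatistics*. Springer.

Sakhi, O., Aouali, I., Alquier, P. and Chopin, N. (2024). Logarithmic smoothing for pessimistic off-policy evaluation, selection and learning. *Advances in Neural Information Processing Systems* 37.

Stensrud, M. J., Laurendeau, J. D. and Sarvet, A. L. (2024). Optimal regimes for algorithm-assisted human decision-making. *Biometrika* 111.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *J. Amer. Statist. Assoc.* 101.

Tan, Z. (2025). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. *Biometrika* 112.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Wolfowitz, J. (1947). The efficiency of sequential estimates and Wald's equation for sequential processes. *Ann. Math. Statist.* 18.

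Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47.

Young, J. G., Hernán, M. A. and Robins, J. M. (2014). Identification, estimation and approximation of risk under interventions that depend on the natural value of treatment using observational data. *Epidemiol. Methods* 3.
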